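\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
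\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Local Periods in Families and the Conjectures of Cai and Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Fan conjectured that the canonical local period on a strongly tempered spherical variety over a $p$-adic field is rational and varies meromorphically in families. We prove this conjecture in full. More generally, we interpolate integrals of matrix coefficients over any unimodular algebraic subgroup of a reductive group, with bounded denominators, over any ring in which $p$ is invertible. We also show that their meromorphy conjecture for general spherical varieties fails for $\SL_2\backslash\GL_3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Local integrals in families}
Let $G$ be a connected reductive group over a $p$-adic field $F$. A smooth admissible $R[G(F)]$-module is a family of representations over $\Spec R$. One can ask whether an integral attached to its complex fibres is the specialization of an algebraic function on $\Spec R$. The question arises in the construction of $p$-adic $L$-functions, where global periods are divided by local ones.

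For Rankin--Selberg integrals it was answered by Cogdell and Piatetski-Shapiro \cite{CPS} in families of unramified twists, by Moss \cite{Mos} over Noetherian rings, and by Disegni \cite{Dis} in analytic families. Girsch \cite{Gir} treats doubling integrals. For symmetric subgroups, Blanc and Delorme \cite{BD} construct rational families of invariant linear forms on induced representations. Chen and Matringe \cite{CM} have recently extended that construction to intertwining periods, allowing coefficient fields of positive characteristic.

\subsection{Integrals of matrix coefficients in families}
Let $H\subset G$ be a reductive spherical subgroup. The variety $Y=H\backslash G$ is \emph{strongly tempered} if all tempered matrix coefficients of $G(F)$ lie in $L^1(H(F))$. The canonical local period of Sakellaridis and Venkatesh \cite[\S6.2]{SV} on a tempered representation is then
\begin{equation}\label{period}
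(v,\wt v)\longmapsto\int_{H(F)}\langle\pi(h)v,\wt v\rangle\,dh .
\end{equation}
Here $dh$ is a Haar measure giving rational volume to compact open sets.

Cai and Fan \cite{CF} work with the following data.
\begin{itemize}
\item $R$ is a reduced algebra of finite type over a field $E$ that embeds in $\BC$, and $\Sigma$ is a Zariski dense set of closed points of $\Spec R$.
\item $\pi$ and $\wt\pi$ are finitely generated smooth admissible torsion-free $R[G(F)]$-modules, with an invariant pairing $\pi\times\wt\pi\to R$.
\item For $x\in\Sigma$, the fibre $\pi|_x$ is absolutely irreducible, it is tempered under some embedding $k(x)\to\BC$, and the pairing identifies $\wt\pi|_x$ with its contragredient.
\end{itemize}

\begin{conj}[{\cite[Conjecture 1.1]{CF}}]\label{conj}
Let $Y$ be strongly tempered.
\begin{enumerate}
\item \emph{(Rationality)} For $x\in\Sigma$ there is a unique bi-$H(F)$-invariant pairing $\alpha_{\pi|_x}:\pi|_x\times\wt\pi|_x\to k(x)$ which becomes \eqref{period} under every embedding $k(x)\to\BC$ that makes $\pi|_x$ tempered.
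\item \emph{(Meromorphy)} On some open subset of $\Spec R$ containing $\Sigma$, the $\alpha_{\pi|_x}$ are the fibres of a single bi-$H(F)$-invariant bilinear pairing $\alpha_\pi$ with values in the regular functions.
\end{enumerate}
\end{conj}

Their main result \cite[Theorem 1.2]{CF} assumes that $G$ is split and that $Y$ has no roots of type $N$, and its proof goes through the list of such varieties. It gives (1), and it gives (2) on a dense open set which need not contain $\Sigma$. To reach all of $\Sigma$ they assume that the discrete support of $\pi$ is \emph{rigid}. They verify rigidity for products of general linear groups, and at fibres induced from regular supercuspidal representations. The unitary Gan--Gross--Prasad pair is treated in \cite[Proposition 4.23]{CF} and, for spherical characters, in \cite{CF2}. We know of no more general result on the conjecture.

Cai and Fan also state conjectures in which no pairing is given in advance and $Y$ is any affine homogeneous spherical variety \cite[Conjectures 3.7 and 3.8]{CF}. We recall them in \S\ref{nopairing}.

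\begin{thm}[Theorems \ref{CFthm} and \ref{Qthm}]\label{mainA}
Conjecture \ref{conj} is true, for every $G$, every strongly tempered $Y$ and every family $\pi$. Conjectures 3.7 and 3.8 of \cite{CF} are true for every strongly tempered $Y$, and so are the corresponding statements for spherical characters.
\end{thm}

We deduce this from a theorem in which $H$ need not be reductive or spherical, $R$ need not be reduced, Noetherian or a $\BQ$-algebra, and the fibres need not be irreducible or tempered.

Let $H\subset G$ be any closed $F$-subgroup with $H(F)$ unimodular, and let $dh$ be the measure defined by an invariant form of top degree. Let $R$ be a commutative $\BZ[1/p]$-algebra. Let $\pi$ be a finitely generated smooth admissible $R[G(F)]$-module, $\wt\pi$ a smooth $R[G(F)]$-module, and $\langle\cdot,\cdot\rangle:\pi\times\wt\pi\to R$ an invariant bilinear pairing. Call a homomorphism $\tau:R\to\BC$ \emph{integrable} if all matrix coefficients of $\pi_\tau=\pi\otimes_{R,\tau}\BC$ lie in $L^1(H(F))$.

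\begin{thm}[Theorem \ref{main}]\label{mainB}
For every integrable $\tau_0$ there are an element $\delta\in R$ with $\tau_0(\delta)\ne0$ and a bi-$H(F)$-invariant $R$-bilinear form $\beta:\pi\times\wt\pi\to R$ such that
\[
\tau\bigl(\beta(v,\wt v)\bigr)=\tau(\delta)\int_{H(F)}\tau\langle\pi(h)v,\wt v\rangle\,dh
\]
for all $v,\wt v$ and all integrable $\tau$. The pairs $(\delta,\beta)$ can be chosen so that the quotients $\beta/\delta$ glue to a pairing $\alpha_\pi$ on an open subset of $\Spec R$ containing the kernel of every integrable $\tau$. The formation of $\alpha_\pi$ commutes with base change.
\end{thm}

Since $H$ may have a unipotent radical, the theorem also applies to Whittaker and unitary Bessel periods (Proposition \ref{whit}). Since $\delta$ does not depend on the vectors, it has the following consequence. Compare \cite[Corollary 1.3]{CF}, which concerns complex families of unramified twists.

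\begin{cor}
Suppose that $R$ is a Noetherian domain and that the integral in Theorem \ref{mainB} is non-zero for some $v,\wt v$ and some integrable $\tau$. Then $\Hom_{H(F)}(\pi|_y,k(y))\neq0$ for every $y\in\Spec R$, including the points of positive characteristic.
\end{cor}

\begin{proof}
Take $\tau_0=\tau$. The image of $\beta(\cdot,\wt v)$ is a non-zero ideal $I$. This gives an $H(F)$-invariant surjection $\pi|_y\to I\otimes_Rk(y)$, and the target is non-zero by Nakayama's lemma.
\end{proof}

It remains to ask whether strong temperedness can be removed from Theorem \ref{mainA}. It cannot.

\begin{thm}[Theorem \ref{counter}]\label{mainC}
The meromorphy conjecture \cite[Conjecture 3.8]{CF} is false for $Y=\SL_2\backslash\GL_3$ and the family of unramified principal series.
\end{thm}

\begin{remark}
In this example a generic representation has three $Y$-distinguished parameters, whereas \cite{CF} attaches the period to the representation alone. The example does not contradict a version in which the period also depends on the parameter; see Remark \ref{lifts}. We do not decide the rationality conjecture \cite[Conjecture 3.7]{CF} for varieties that are not strongly tempered.
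\end{remark}

\subsection{Outline of the proof}
Consider first the triple product, $H=\PGL_2\subset G=\BG_m\backslash\GL_2^3$. Give $\PGL_2(\CO_F)$ volume one, and let $v,\wt v$ be fixed by it. Choose a principal congruence subgroup $K$ of $G(F)$ fixing both vectors, and let $U$ be the normalized Hecke operator of $\mathrm{diag}(\varpi,1)\in H(F)$ on $\pi^K$. The Cartan decomposition turns the period into a geometric series with sum
\[
\langle v,\wt v\rangle+(1+q^{-1})\bigl\langle qU(1-qU)^{-1}v,\wt v\bigr\rangle .
\]
At a tempered point $x$, the convergence of \emph{all} the integrals forces the eigenvalues of $qU$ into the open unit disc. Since $\pi^K$ is a finite $R$-module, Nakayama's lemma shows that $1-qU$ is invertible near $x$. No description of the nearby fibres is needed, and this is what removes the rigidity hypothesis.

For general $H$ we replace the Cartan decomposition of $H$, and with it the classification, by a resolution of singularities. We show that near any point of a suitable compactification of $H$ there are coordinates in which
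\[
h(t)=b(t)\,e_1(t_1)\cdots e_r(t_r)\,b'(t).
\]
Here the $e_j$ are dominant cocharacters of $G$, and $b,b'$ extend continuously to the boundary. For the unipotent subgroup of $\SL_2$ this is the identity
\[
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&t\end{pmatrix}
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Each chart then contributes a product of geometric series in commuting Hecke operators.

The plan of forming a rational generating series and evaluating it at $1$ is that of \cite{Mos,Gir,CF}. The use of resolution to compute $p$-adic integrals is Igusa's \cite{Igu}. The normal form above is a version of the local structure of group compactifications \cite{DP}, which we prove directly in the generality needed. The properties of the Hecke operators go back to Casselman \cite[\S4.1]{Cas}.

\section{Notation and preliminaries}

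Throughout, $F$ is a finite extension of $\BQ_p$, with integers $\CO_F$, uniformizer $\varpi$ and residue field of order $q$, and $|\varpi|=q^{-1}$. We fix a maximal split torus $A\subset G$ with centralizer $M$, and opposite minimal parabolic subgroups $P=MN$ and $\ov P=M\ov N$. The roots of $A$ in $N$ are called positive. We write $\Lambda^+$ for the monoid of dominant cocharacters of $A$, and put
\[
A^-=\{a\in A(F):|\alpha(a)|\le1\text{ for all positive roots }\alpha\}.
\]
Thus $e(\varpi)\in A^-$ for $e\in\Lambda^+$.

\subsection{Heights and measures}
Fix a closed embedding $\rho:G\to\SL(W)$ and a basis of $W$. Let $\|\cdot\|$ be the maximum norm on $\End(W)$, and define $\hgt:G(F)\to\BZ_{\ge0}$ by $\|\rho(g)\|=q^{\hgt(g)}$. The fibres of $\hgt$ are compact and open.

Let $H\subset G$ be a closed $F$-subgroup of dimension $m$ with $H(F)$ unimodular. We take $dh=|\omega|$ for a non-zero left invariant $m$-form $\omega$ on $H$. Compact open sets then have volume in $\BZ[1/p]$. So locally constant functions with values in a $\BZ[1/p]$-module can be integrated over them. Any Haar measure with rational volumes is a rational multiple of $dh$.

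\subsection{Smooth modules and Hecke operators}
Let $R$ be a commutative $\BZ[1/p]$-algebra and $\pi$ a smooth $R[G(F)]$-module. For a compact pro-$p$ subgroup $K$, let $[K]$ be the operator of averaging over $K$. It is a projector onto $\pi^K$, so the formation of $\pi^K$ is exact and commutes with base change. We call $\pi$ \emph{admissible} if $\pi^K$ is finitely generated over $R$ for all open pro-$p$ subgroups $K$. For $x\in\Spec R$ we put $\pi|_x=\pi\otimes_Rk(x)$.

By \cite[Proposition 1.4.4]{Cas}, $G(F)$ has arbitrarily small open pro-$p$ subgroups $K$ with the following property. For every standard parabolic subgroup $M'N'$, with opposite $M'\ov N{}'$, one has
\[
K=K_{N'}K_{M'}K_{\ov N{}'},\qquad aK_{N'}a^{-1}\subset K_{N'},\qquad a^{-1}K_{\ov N{}'}a\subset K_{\ov N{}'}
\]
for all $a\in A^-$ central in $M'$. Here a subscript denotes intersection with that subgroup. We call such $K$ \emph{good}. For good $K$ and $a,a'\in A^-$, the factorization for $P$ gives
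\begin{equation}\label{cosets}
KaK=K_N\,a\,K_MK_{\ov N},\qquad KaKa'K=Kaa'K .
\end{equation}
For $e\in\Lambda^+$ let $U_e$ be the endomorphism $[K]\pi(e(\varpi))$ of $\pi^K$. By \eqref{cosets}, $U_eU_{e'}=U_{e+e'}$.

The next lemma will make our denominators independent of the level.

\begin{lem}\label{level}
Let $\pi$ be finitely generated and admissible, and let $e\in\Lambda^+$. There is a good subgroup $K_0$ with the following property. If $f\in R[X]$ and $f(U_e)=0$ on $\pi^{K_0}$, then for every good $K$ we have $U_e^kf(U_e)=0$ on $\pi^K$ for all large $k$.
\end{lem}

\begin{proof}
Let $P'=M'N'$ be the standard parabolic subgroup with $M'$ the centralizer of $e$, and put $a=e(\varpi)$. Let $j:\pi\to J$ be the projection to the coinvariants under $N'(F)$.

For $K$ good and $v\in\pi^K$, the vector $\pi(a^k)v$ is fixed by $K_{M'}K_{\ov N{}'}$. Hence
\[
U_e^kv=[K_{N'}]\pi(a^k)v=\pi(a^k)[a^{-k}K_{N'}a^k]v .
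\]
In particular $j(U_ev)=a\cdot j(v)$. If $j(v)=0$, then $v$ is killed by averaging over some compact open subgroup of $N'(F)$. The groups $a^{-k}K_{N'}a^k$ increase and exhaust $N'(F)$, so in that case $U_e^kv=0$ for large $k$.

Since $P'(F)\backslash G(F)$ is compact, $\pi$ is finitely generated over $R[P'(F)]$. Choose a good $K_0$ fixing a finite set of generators. Then $j(\pi^{K_0})$ generates $J$ over $R[M'(F)]$. If $f(U_e)$ kills $\pi^{K_0}$, then $f(a)$ kills $J$, because $a$ is central in $M'(F)$. So for any good $K$, the finitely generated module $f(U_e)\pi^K$ lies in $\ker j$. It is therefore killed by a power of $U_e$.
\end{proof}

\section{Local periods over a ring}

\subsection{A subgroup at infinity}

\begin{defn}\label{celldef}
A \emph{cell} is an open subset of $H(F)$ together with a homeomorphism $t\mapsto h(t)$ onto it from $(\CO_F\setminus\{0\})^r\times\CO_F^{m-r}$, for some $0\le r\le m$, such that:
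\begin{enumerate}
\item[(C1)] $h(t)=b(t)e_1(t_1)\cdots e_r(t_r)b'(t)$, with $e_j\in\Lambda^+$ and $b,b':\CO_F^m\to G(F)$ continuous;
\item[(C2)] $dh=c\prod_{j\le r}|t_j|^{-d_j-1}\,dt$, with $c\in p^{\BZ}$ and $d_j\in\BZ$;
\item[(C3)] $\rho(h(t))=\prod_{j\le r}t_j^{-\kappa_j}\cdot u(t)$, with integers $\kappa_j\ge1$ and $u:\CO_F^m\to\End(W)\setminus\{0\}$ continuous.
\end{enumerate}
Here $dt$ gives $\CO_F^m$ volume one. We call $(e_j,d_j,\kappa_j)$, $1\le j\le r$, the \emph{triples} of the cell.
\end{defn}

Cells can be subdivided. Decompose $\CO_F^m$ into cosets $t^0+\varpi^n\CO_F^m$, choosing $t^0_j=0$ whenever possible, and parametrize each coset by $t=t^0+\varpi^nt'$. If $j\le r$ and $t_j^0\ne0$, then $|t_j|$ is constant on the coset, and $e_j(t_j)$ can be absorbed into $b$. So after renumbering the coordinates, each coset gives a cell whose triples form a subfamily of the original ones. By subdividing, we can make any finite set of locally constant functions on $\CO_F^m$ constant.

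\begin{prop}\label{cells}
$H(F)$ is a finite disjoint union of cells.
\end{prop}

We use the following standard fact.

\begin{lem}\label{lowest}
There are finitely many irreducible representations $(\rho_i,W_i)$ of $G$ over $F$ such that, with $L_i=W_i^{\ov N}$:
\begin{enumerate}
\item $L_i$ is the weight space of a character $\chi_i$ of $A$, and every other weight of $W_i$ is $\chi_i$ plus a sum of positive roots;
\item $M\to\prod_i\GL(L_i)$ is a closed embedding.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be irreducible over $F$, and let $L$ be a non-zero $A$-weight space of $V^{\ov N}$. Then $L$ is $\ov P$-stable. By the Poincar\'e--Birkhoff--Witt theorem, $L$ generates $V$ under the Lie algebra of $N$. This holds for every such $L$, which gives (1).

Over $\ov F$, the lowest weights of the irreducible representations generate the character group of a maximal torus of $M$. So the intersection of the kernels of $M$ on all the spaces $V^{\ov N}$ is a normal subgroup meeting a maximal torus trivially. It is therefore trivial. Finitely many $V$ already give a trivial intersection, which proves (2).
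\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
\emph{Step 1: the compactification.}
By the Cartan decomposition, $G(F)=\Omega A^-\Omega$ for a compact set $\Omega$. Fix a good $K$. By \eqref{cosets} there is a finite set $\Gamma\subset G(F)$ with
\begin{equation}\label{cover}
G(F)=\bigcup_{g,g'\in\Gamma}g\,K_NA^-K_MK_{\ov N}\,g' .
\end{equation}
Consider the following morphisms from $H$ to projective varieties:
\begin{gather*}
h\mapsto g^{-1}hg'^{-1}\ov P\in G/\ov P,\qquad h\mapsto Pg^{-1}hg'^{-1}\in P\backslash G\qquad(g,g'\in\Gamma),\\
h\mapsto[\rho_i(h)]\in\mathbb P(\End W_i),\qquad h\mapsto[\rho(h)]\in\mathbb P(\End W).
\end{gather*}
Apply Hironaka's theorem \cite{Hir} to a projective closure of their joint graph. We obtain a smooth projective $F$-scheme $\ov H$ containing $H$ as a dense open subset, such that all these morphisms extend to $\ov H$ and $\ov H\setminus H$ is a divisor with strict normal crossings.

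Fix $z\in\ov H(F)$. Choose a regular system of parameters $t_1,\dots,t_m$ at $z$ in which the boundary is $t_1\cdots t_r=0$. These are analytic coordinates on a neighbourhood of $z$ in $\ov H(F)$, which we shrink freely. A rational function that is invertible off the boundary near $z$ is a unit at $z$ times a Laurent monomial in $t_1,\dots,t_r$.

Applied to $\omega/dt_1\wedge\dots\wedge dt_m$, this gives (C2) near $z$. Since $[\rho]$ extends, $\rho(h(t))$ is a scalar function times a regular matrix that is non-zero at $z$. The scalar is invertible off the boundary, so we get the formula in (C3). If $t_j\to0$ for one $j\le r$, the other coordinates being fixed and non-zero, then $h(t)$ leaves every compact subset of $H(F)$. Hence $\kappa_j\ge1$.

\emph{Step 2: the unipotent components.}
Choose a sequence $h_k\in H(F)$ tending to $z$. By \eqref{cover}, after passing to a subsequence there are $g,g'\in\Gamma$ and $a_k\in A^-$ with
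\[
g^{-1}h_kg'^{-1}\in K_Na_kK_MK_{\ov N}.
\]
The images of these elements in $G/\ov P$ lie in the compact subset $K_N$ of the open cell $N(F)$. So the extended morphism maps $z$, and hence a neighbourhood of $z$, into the open cell. The same holds for $P\backslash G$. Near $z$ we can therefore write
\[
h(t)=g\,n(t)\,l(t)\,\ov n(t)\,g' .
\]
Here $n(t)\in N(F)$ and $\ov n(t)\in\ov N(F)$ are continuous across the boundary, and $l(t)\in M(F)$ is defined off it. At the point $h_k$ the value of $l$ lies in $a_kK_M$.

\emph{Step 3: the Levi component.}
Since $[\rho_i]$ extends and $n,\ov n$ are continuous, we have
\begin{equation}\label{levi}
\rho_i(l(t))=t^{\nu_i}u_i(t),\qquad t^{\nu_i}=\prod_{j\le r}t_j^{\nu_{ij}},
\end{equation}
with $u_i$ continuous and $u_i(0)\ne0$. By Lemma \ref{lowest}(1), the operators $\chi_i(a_k)^{-1}\rho_i(a_k)$ are bounded, and they are the identity on $L_i$. Taking norms in \eqref{levi} at $h_k$, we see that $|t^{-\nu_i}\chi_i(a_k)|$ stays between two positive constants. Along the sequence, $u_i|_{L_i}$ therefore stays in a compact subset of $\GL(L_i)$. Hence $u_i(0)|_{L_i}$ is invertible.

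Regard $M$ as a closed subgroup of $\prod_i\GL(L_i)$, and let $e_j$ be the central cocharacter $s\mapsto(s^{\nu_{ij}})_i$ of this product. Then
\[
l(t)=l_0(t)e_1(t_1)\cdots e_r(t_r),
\]
where $l_0=(u_i|_{L_i})_i$ is continuous and invertible near $0$. For $s\in\CO_F\setminus\{0\}$, let $t'$ be obtained from $t$ by multiplying $t_j$ by $s$. Then $l(t')l(t)^{-1}\to e_j(s)$ as $t\to0$, so $e_j(s)\in M(F)$. Thus $e_j$ is an $F$-rational central cocharacter of $M$, and hence a cocharacter of $A$. It follows that $l_0(t)\in M(F)$ off the boundary, and then on it by continuity.

\emph{Step 4: dominance.}
By \eqref{levi}, $t^{-\nu_i}\rho_i(e_1(t_1)\cdots e_r(t_r))$ is bounded near $0$. Since $\nu_{ij}=\langle\chi_i,e_j\rangle$, this says that $\langle\chi-\chi_i,e_j\rangle\ge0$ for all weights $\chi$ of $W_i$.

Let $\alpha$ be a simple root. By Lemma \ref{lowest}(2) the $\chi_i$ generate the character group of $A$, so the reflection $s_\alpha$ moves some $\chi_i$. Then $s_\alpha\chi_i$ is a weight of $W_i$, and $s_\alpha\chi_i-\chi_i$ is a positive multiple of $\alpha$. Hence $\langle\alpha,e_j\rangle\ge0$. This proves (C1) near $z$, with $b=gnl_0$ and $b'=\ov ng'$.

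\emph{Step 5: conclusion.}
After rescaling the coordinates, we have found a compact open neighbourhood of each $z\in\ov H(F)$ that meets $H(F)$ in a cell. Finitely many of these neighbourhoods cover the compact space $\ov H(F)$. Remove from each the union of the preceding ones. What remains corresponds to a compact open subset of $\CO_F^m$, so it meets $H(F)$ in a finite disjoint union of cells.
\end{proof}

\subsection{Integrable representations}
The following lemma is the analogue for cells of \cite[Lemma 4.19]{CF}. For symmetric subgroups, compare the criterion of Gurevich and Offen \cite{GO}.

\begin{lem}\label{eigen}
Let $\sigma$ be an admissible complex representation of $G(F)$ whose matrix coefficients lie in $L^1(H(F))$. Let $(e,d,\kappa)$ be a triple of a cell, and let $K$ be good. Then every eigenvalue $\lambda$ of $U_e$ on $\sigma^K$ satisfies $q^d|\lambda|<1$.
\end{lem}

\begin{proof}
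We may assume that the triple has index $1$. Near $t^0=(0,1,\dots,1)$ we have $h(t)=b_1(t)e(t_1)b'(t)$ with $b_1$ continuous. Choose an eigenvector $v_0\in\sigma^K$ for $\lambda$, and $\wt v_0\in(\sigma^\vee)^K$ with $\langle v_0,\wt v_0\rangle=1$. Put
\[
v=\sigma(b'(t^0))^{-1}v_0,\qquad\wt v=\sigma^\vee(b_1(t^0))\wt v_0 .
\]
Fix a large $n$. For $k\ge n$, consider the set on which $t_1\in\varpi^k(1+\varpi^n\CO_F)$ and $t_j\in1+\varpi^n\CO_F$ for $j>1$. By smoothness, on this set
\[
\langle\sigma(h(t))v,\wt v\rangle=\langle U_e^kv_0,\wt v_0\rangle=\lambda^k .
\]
These sets are disjoint, and by (C2) they have volume $cq^{-nm}q^{dk}$. Hence $\sum_k(q^d|\lambda|)^k$ converges.
\end{proof}

\subsection{Construction of the period}
Let $R,\pi,\wt\pi$ be as in Theorem \ref{mainB}. For $v\in\pi$ and $\wt v\in\wt\pi$, put
\[
Z(v,\wt v)=\sum_{n\ge0}T^n\int_{h\in H(F),\ \hgt(h)=n}\langle\pi(h)v,\wt v\rangle\,dh\ \in R[[T]].
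\]
Let $\mathcal G$ be the set of pairs $(g_1,g_2)\in G(F)^2$ for which $h\mapsto g_2^{-1}hg_1$ is a measure-preserving bijection of $H(F)$. It contains $H(F)^2$, because $H(F)$ is unimodular.

\begin{defn}
A polynomial $\Delta\in R[T]$ is a \emph{denominator} if $\Delta Z(v,\wt v)\in R[T]$ for all $v,\wt v$, and if the $R$-bilinear form
\[
\beta_\Delta(v,\wt v)=\bigl(\Delta Z(v,\wt v)\bigr)\big|_{T=1}
\]
satisfies $\beta_\Delta(\pi(g_1)v,\wt\pi(g_2)\wt v)=\beta_\Delta(v,\wt v)$ for all $(g_1,g_2)\in\mathcal G$.
\end{defn}

If $\Delta$ and $\Delta'$ are denominators, then evaluating $\Delta\Delta'Z$ at $1$ gives $\Delta'(1)\beta_\Delta=\Delta(1)\beta_{\Delta'}$. Let $X_\pi\subset\Spec R$ be the union of the open sets $\Spec R[1/\Delta(1)]$ over all denominators. The forms $\beta_\Delta/\Delta(1)$ glue to a bi-$H(F)$-invariant $R$-bilinear pairing
\[
\alpha_\pi:\pi\times\wt\pi\longrightarrow\Gamma(X_\pi,\CO).
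\]
A homomorphism $R\to R'$ takes denominators to denominators. So the inverse image of $X_\pi$ is contained in $X_{\pi\otimes R'}$, and on it $\alpha_{\pi\otimes R'}$ is the pull-back of $\alpha_\pi$. Theorem \ref{mainB} thus follows from the next result, with $\delta=\Delta(1)$ and $\beta=\beta_\Delta$.

\begin{thm}\label{main}
Let $\tau:R\to\BC$ be integrable.
\begin{enumerate}
\item There is a denominator $\Delta$ with $\tau(\Delta(1))\ne0$.
\item For every denominator $\Delta$ and all $v,\wt v$,
\[
\tau\bigl(\beta_\Delta(v,\wt v)\bigr)=\tau(\Delta(1))\int_{H(F)}\tau\langle\pi(h)v,\wt v\rangle\,dh .
\]
\end{enumerate}
\end{thm}

\begin{proof}
The integrand in (2) is a matrix coefficient of $\pi_\tau$. So $\tau Z(v,\wt v)$ converges absolutely at $T=1$, and its sum is the integral. This proves (2).

For (1), fix a decomposition of $H(F)$ as in Proposition \ref{cells}, and put $x=\ker\tau$.

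\emph{Step 1: the polynomial.}
Let $\gamma=(e,d,\kappa)$ be a triple of one of the cells. Take $K_0$ as in Lemma \ref{level}, and make $V=\pi^{K_0}$ an $R[X]$-module by letting $X$ act as $q^dU_e$. By Lemma \ref{eigen}, $1-X$ is bijective on $V\otimes_{R,\tau}\BC$, and hence on $V\otimes_Rk(x)$. By Nakayama's lemma there is $s\in R\setminus x$ with $sV\subset(1-X)V$. The determinant trick, applied to $n$ generators of $V$, gives a polynomial $f_\gamma\in R[X]$ that kills $V$ and has $f_\gamma(1)=s^n\notin x$.

Let $D$ be the degree of $f_\gamma$, and put $f_\gamma^*(S)=S^Df_\gamma(S^{-1})$. For any good $K$, consider
\begin{equation}\label{geom}
f^*_\gamma(S)\sum_{k\ge0}(q^dU_e)^kS^k\ \in\End_R(\pi^K)[[S]].
\end{equation}
For $k\ge D$, the coefficient of $S^k$ is $(q^dU_e)^{k-D}f_\gamma(q^dU_e)$. By Lemma \ref{level} it vanishes for large $k$. So \eqref{geom} is a polynomial in $S$. Define
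\[
\Delta(T)=\prod_{\gamma=(e,d,\kappa)}f^*_\gamma(T^\kappa),
\]
where the product runs over all triples of all the cells, with multiplicity. Then $\Delta(1)=\prod_\gamma f_\gamma(1)\notin x$.

\emph{Step 2: the contribution of a cell.}
Fix $v$ and $\wt v$. Subdivide the cells so that on each new cell $C$ the quantities
\[
v_1=\pi(b'(t))v,\qquad\wt v_1=\wt\pi(b(t))^{-1}\wt v,\qquad q^{n_0}=\|u(t)\|
\]
are constant. Write $t_j=\varpi^{k_j}y_j$ with $y_j\in\CO_F^\times$, for $j\le r$. By (C3) and (C2),
\[
\hgt(h(t))=n_0+\sum_j\kappa_jk_j,\qquad|t_j|^{-d_j-1}dt_j=q^{d_jk_j}dy_j .
\]
Put
\[
v_2=\int_{(\CO_F^\times)^r}\pi\bigl(e_1(y_1)\cdots e_r(y_r)\bigr)v_1\,dy .
\]
This is a finite sum with coefficients in $\BZ[1/p]$. Choose a good $K$ fixing $v_2$ and $\wt v_1$. By (C1), the contribution of $C$ to $Z(v,\wt v)$ is $T^{n_0}Z_C$, where
\begin{equation}\label{cellsum}
Z_C=c\,\Bigl\langle\prod_{j=1}^r\Bigl(\sum_{k\ge0}(q^{d_j}U_{e_j})^kT^{\kappa_jk}\Bigr)v_2,\ \wt v_1\Bigr\rangle .
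\end{equation}
The triples of $C$ form a subfamily of those used to define $\Delta$. Since \eqref{geom} is a polynomial, so is $\Delta Z_C$. Hence $\Delta Z(v,\wt v)\in R[T]$, and
\begin{equation}\label{beta}
\beta_\Delta(v,\wt v)=\sum_C(\Delta Z_C)\big|_{T=1}.
\end{equation}

\emph{Step 3: invariance.}
Let $(g_1,g_2)\in\mathcal G$. By a change of variables, $Z(\pi(g_1)v,\wt\pi(g_2)\wt v)$ is the series obtained from $Z(v,\wt v)$ on replacing $\hgt(h)$ by $\hgt(g_2hg_1^{-1})$. In Step 2 we may subdivide further, so that $q^{n_1}=\|\rho(g_2)u(t)\rho(g_1)^{-1}\|$ is also constant on each $C$. Then
\[
\hgt(g_2h(t)g_1^{-1})=n_1+\sum_j\kappa_jk_j .
\]
So $C$ contributes $T^{n_1}Z_C$ in place of $T^{n_0}Z_C$. This does not change the right side of \eqref{beta}. Hence $\Delta$ is a denominator.
\end{proof}

\begin{remark}
The germ of $\alpha_\pi$ at $\ker\tau$ does not depend on $\rho$, even when $R$ is not reduced. Indeed, the proof of Proposition \ref{cells} gives cells satisfying (C3) for any two embeddings at once. With the same polynomials $f_\gamma$ for both, neither $\Delta(1)$ nor \eqref{beta} depends on the integers $\kappa_j$.
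\end{remark}

\section{Strongly tempered spherical varieties}

\subsection{Families with a pairing}

\begin{thm}\label{CFthm}
Conjecture \ref{conj} holds.
\end{thm}

\begin{proof}
Let $x\in\Sigma$, and let $k(x)\to\BC$ be an embedding that makes $\pi|_x$ tempered. Since $Y$ is strongly tempered, the composite $R\to k(x)\to\BC$ is integrable. By Theorem \ref{main}(1), the open set $X_\pi$ therefore contains $\Sigma$.

Let $\alpha_{\pi|_x}$ be the fibre of $\alpha_\pi$ at $x$. By Theorem \ref{main}(2), it becomes \eqref{period} under every such embedding. Any one of these embeddings determines it uniquely. This proves both parts.
\end{proof}

The proof uses no hypothesis on the $E$-algebra $R$. In particular it applies to affinoid algebras and to non-reduced rings.

\subsection{Families without a pairing}\label{nopairing}
For an irreducible representation $\sigma$ in the spectrum of $L^2(Y(F))$, Cai and Fan define a function $Q_\sigma$ of formal quotients $w_1/w_2$. Here $w_1,w_2\in\sigma\otimes\sigma^\vee$, and $w_2$ has non-zero contraction. If $Y$ is strongly tempered, then $\sigma$ is tempered, and by \cite[Proposition 3.6]{CF}
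\begin{equation}\label{Q}
Q_\sigma(w_1/w_2)=\alpha_\sigma(w_1)/\ell(w_2).
\end{equation}
In this formula $\ell$ is any non-zero invariant form on $\sigma\otimes\sigma^\vee$, and $\alpha_\sigma$ is the integral \eqref{period} formed with $\ell$.

Say that an admissible representation $\sigma$ over a field $k$ \emph{occurs} if, for some embedding $k\to\BC$, it becomes irreducible and lies in the spectrum of $L^2(Y(F))$. The two conjectures are as follows.
\begin{itemize}
\item \cite[Conjecture 3.7]{CF}. If $\sigma$ occurs, there is a unique $k$-valued $Q_\sigma$ that induces the complex one under all such embeddings.
\item \cite[Conjecture 3.8]{CF}. Let $X$ be a reduced scheme, locally of finite type over $E$, with a dense set $\Sigma$ of closed points. Let $\pi,\wt\pi$ be finitely generated smooth admissible torsion-free $\CO_X[G(F)]$-modules. Suppose that $\pi|_x$ occurs and $\wt\pi|_x\cong(\pi|_x)^\vee$ for all $x\in\Sigma$. Let $w_1,w_2$ be sections of $\pi\otimes\wt\pi$ on an open set $V$, where $w_2$ has non-zero contraction at every point of $\Sigma\cap V$. Then $x\mapsto Q_{\pi|_x}(w_1(x)/w_2(x))$ is the restriction of a rational function that is regular at every point of $\Sigma\cap V$.
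\end{itemize}
We also consider the spherical character
\[
J_\sigma(f)=\sum_i\alpha_\sigma(\sigma(f)v_i,v^i),
\]
where $(v_i)$ and $(v^i)$ are dual bases and $G(F)$ carries a Haar measure with rational volumes. As noted in \cite[Remark 1.5]{CF}, one can pass from periods to spherical characters when the fibre ranks are locally constant. The next lemma shows that this condition is automatic near $\Sigma$, and that a pairing always exists locally.

\begin{lem}\label{flat}
Let $R$ be a reduced Noetherian $\BQ$-algebra and $\Sigma\subset\Spec R$ a dense subset. Let $\pi$ be a finitely generated smooth admissible $R[G(F)]$-module whose fibres at $\Sigma$ are absolutely irreducible.
\begin{enumerate}
\item There is an open set containing $\Sigma$ on which $\pi^K$ is locally free for every compact open subgroup $K$.
\item Let $\wt\pi$ be smooth and admissible, with $\wt\pi|_x\cong(\pi|_x)^\vee$ for $x\in\Sigma$. Then the module of coinvariants $\CL=(\pi\otimes_R\wt\pi)_{G(F)}$ is invertible on an open set containing $\Sigma$.
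\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Corollaire 3.9]{Ber}, there are arbitrarily small compact open subgroups $K$ for which the class of smooth complex representations generated by their $K$-fixed vectors is closed under subrepresentations. By extension of scalars, the same holds for representations on $\BQ$-vector spaces. Choose such a $K$ for which $\pi^K$ generates $\pi$. The support of $\pi^K$ is closed and contains $\Sigma$, so it is all of $\Spec R$.

(1) Let $x\in\Sigma$. Lift a basis of $(\pi|_x)^K$ to a surjection $R_x^n\to\pi^K\otimes_RR_x$. The matrices that preserve its kernel form an $R_x$-subalgebra of $M_n(R_x)$ containing lifts of all Hecke operators. By Burnside's theorem this subalgebra maps onto $M_n(k(x))$, and by Nakayama's lemma it is all of $M_n(R_x)$. Hence $\pi^K\otimes_RR_x\cong(R_x/I)^n$ for an ideal $I$. As the support is full and $R$ is reduced, $I=0$. So $\pi^K$ is locally free near $\Sigma$.

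Replace $\Spec R$ by an affine open set on which $\pi^K$ is free. For any ideal $I$, the representation $I\otimes_R\pi$ is generated by its $K$-fixed vectors. The kernel of $I\otimes_R\pi\to\pi$ has no non-zero $K$-fixed vector, so it vanishes. Thus $\pi$ is flat, and so are its direct summands $\pi^{K'}$ for all $K'$.

(2) The image of $\pi(g)v\otimes\wt v$ in $\CL$, for $v\in\pi^K$, equals that of $v\otimes[K]\wt\pi(g^{-1})\wt v$. So $\CL$ is a quotient of $\pi^K\otimes_R\wt\pi^K$, and is finitely generated. Its fibres at $\Sigma$ have dimension one by Schur's lemma. Hence it has full support and is locally cyclic near $\Sigma$. Over a reduced ring, a cyclic module with full support is free.
\end{proof}

\begin{thm}\label{Qthm}
Let $Y$ be strongly tempered.
\begin{enumerate}
\item Conjectures 3.7 and 3.8 of \cite{CF} hold for $Y$.
\item Let $X,\Sigma,\pi$ be as in Conjecture 3.8 of \cite{CF}; no $\wt\pi$ is required. There are an open set $X'\supset\Sigma$ and a unique $E$-linear map $J_\pi:C_c^\infty(G(F),E)\to\Gamma(X',\CO_X)$ such that
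\[
\tau\bigl(J_\pi(f)(x)\bigr)=J_{(\pi|_x)_\tau}(\tau\circ f)
\]
for all $x\in\Sigma$ and all $\tau:k(x)\to\BC$ that make $\pi|_x$ tempered.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Conjecture 3.7 follows from \eqref{Q} and Theorem \ref{main}, applied with $R=k$.

For Conjecture 3.8, cover $\Sigma$ by affine open sets on which $\CL$ is free of rank one. A trivialization of $\CL$ is an invariant pairing $\ell$ that is non-zero on every fibre. Form $\alpha_\pi$ with this pairing. The function $\ell(w_2)$ is non-zero at every point of $\Sigma$ in its domain. So $\alpha_\pi(w_1)/\ell(w_2)$ is a rational function, regular at those points, and by Theorem \ref{main} and \eqref{Q} it takes the required values there. These functions agree on overlaps, because $X$ is reduced and $\Sigma$ is dense.

(2) Cover $\Sigma$ by affine open sets $\Spec R$ on which all the $\pi^K$ are projective. On such a set take $\wt\pi$ to be the smooth $R$-linear dual of $\pi$. If $f$ is bi-$K$-invariant, then $\pi(f)$ is an element of $\End_R(\pi^K)=\pi^K\otimes_R\wt\pi^K$, and this identification commutes with base change. Put $J_\pi(f)=\alpha_\pi(\pi(f))$ on $X_\pi$. The interpolation property follows from Theorem \ref{main}. It implies uniqueness and gluing as in (1).
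\end{proof}

\subsection{Periods with an additive character}
Let $H'\subset G$ be a closed $F$-subgroup with $H'(F)$ unimodular, and let $\lambda:H'\to\BG_a$ be a non-trivial homomorphism over $F$. It is open and surjective on $F$-points, as one sees on the unipotent radical. Suppose that a cocharacter $a:\BG_m\to G$ normalizes $H'$, and that for some integer $k\ne0$
\[
\lambda\bigl(a(s)ha(s)^{-1}\bigr)=s^k\lambda(h).
\]
Let $\psi:F\to\mu_{p^\infty}$ be a non-trivial smooth character, and put $\xi=\psi\circ\lambda$. The period attached to $(H',\xi)$ is defined by a stable integral, as in \cite[\S6.3]{SV} and \cite{LM}. Following \cite{SV}, we first integrate over $H=\ker\lambda$. The group $H(F)$ is unimodular, and we give $H'(F)$ the measure determined by $dh$ and the standard measure on $F$.

Tempered matrix coefficients are integrable over $H(F)$ for Whittaker models of split groups \cite[\S6.3]{SV} and for Bessel models of unitary groups \cite[\S6.5]{BP}. In those cases the next result applies at all tempered points.

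\begin{prop}\label{whit}
Let $R$ be a $\BZ[1/p,\mu_{p^\infty}]$-algebra, and let $\pi,\wt\pi$ be as in Theorem \ref{mainB}. Form $X_\pi$ with respect to $H=\ker\lambda$. There is an $R$-bilinear pairing $\alpha^\xi_\pi:\pi\times\wt\pi\to\Gamma(X_\pi,\CO)$ which transforms under $H'(F)^2$ by $\xi\boxtimes\xi^{-1}$, and whose value at every integrable $\tau$ is
\[
\lim_{n\to\infty}\int_{h\in H'(F),\ |\lambda(h)|\le q^n}\tau\bigl(\langle\pi(h)v,\wt v\rangle\xi(h)^{-1}\bigr)\,dh .
\]
\end{prop}

\begin{proof}
For $y\in F$ choose $h_y\in H'(F)$ with $\lambda(h_y)=y$, and put $\phi(y)=\alpha_\pi(\pi(h_y)v,\wt v)$. This does not depend on $h_y$, and it is locally constant in $y$.

The set $\mathcal G$ contains $(g,g)$ for $g\in a(\CO_F^\times)$, since this group is compact. It also contains $(g,g)$ for $g\in H'(F)$, since $H'(F)$ is unimodular and $H'(F)/H(F)$ is abelian.

If $s$ is close to $1$, then $a(s)$ fixes $v$ and $\wt v$, so $\phi(s^ky)=\phi(y)$. Hence $\phi$ is invariant under multiplication by $1+\varpi^c\CO_F$ for some $c\ge1$. On the set $|y|=q^n$ it is then invariant under translation by $\varpi^{c-n}\CO_F$. For large $n$ the character $\psi$ is non-trivial on this group, so $\phi\psi^{-1}$ has integral zero over that set. We may therefore define
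\[
\alpha_\pi^\xi(v,\wt v)=\int_{|y|\le q^n}\phi(y)\psi(y)^{-1}dy\qquad(n\gg0).
\]
Acting on $(v,\wt v)$ by $(h_1,h_2)\in H'(F)^2$ replaces $\phi(y)$ by $\phi(y+\lambda(h_1)-\lambda(h_2))$. This gives the transformation law. The value at $\tau$ follows from Theorem \ref{main}(2) and Fubini's theorem.
\end{proof}

\section{A spherical variety for which meromorphy fails}

In this section $G=\GL_3$, the subgroup $H=\SL_2$ is the upper left block, and $K=\GL_3(\CO_F)$. We give $K$ and $K\cap H(F)$ volume one, and use the quotient measure on $Y(F)=H(F)\backslash G(F)$. Other choices multiply the period by a constant.

\subsection{The statement}
The variety $Y$ is the product of $\BG_m$ with the quadric of pairs $(v,v^*)$, consisting of a vector and a covector with $v^*(v)=1$. It is affine, homogeneous and spherical. The weights of its Borel eigenfunctions generate the whole character lattice. Its only spherical root is the sum of the two simple roots, as for $(\GL_2\times\GL_1)\backslash\GL_3$. So its dual group, in the sense of \cite[\S2.2]{SV} and \cite{KS}, is
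\[
G_Y^\vee=\GL_2\times\GL_1\subset\GL_3,
\]
with trivial Arthur $\SL_2$. A $Y$-distinguished parameter $\varphi$ is thus a tempered parameter of $G_Y=\GL_2\times\GL_1$. Its packet consists of one tempered representation $\sigma_\varphi$ of $\GL_3(F)$.

The definition of $Q_\sigma$ in \cite[\S3.2]{CF} starts from invariant positive semi-definite forms $\langle\cdot,\cdot\rangle_\sigma$ on $C_c^\infty(Y(F))$. There is one form for each $\sigma$, it factors through the $\sigma$-isotypic quotient, and
\begin{equation}\label{planch}
\int_{Y(F)}\phi_1\ov{\phi_2}=\int\langle\phi_1,\phi_2\rangle_{\sigma_\varphi}\,d\mu_{G_Y}(\varphi).
\end{equation}
Here $\mu_{G_Y}$ is the Plancherel measure of $G_Y$. The form for $\ov\sigma$ factors as an equivariant map to $\ov\sigma\otimes\sigma$ followed by an invariant pairing $\ell$. The period is the transpose of that map, evaluated at the base point of $Y(F)^2$. Dividing by $\ell$ gives $Q_\sigma$.

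Let $\phi_0$ be the characteristic function of $H(F)K$. On $K$-invariant functions, evaluation at the base point is integration against $\phi_0$. So if $w\in\sigma^K\otimes(\sigma^\vee)^K$ is non-zero, then
\begin{equation}\label{Qsph}
Q_\sigma(w/w)=\langle\phi_0,\phi_0\rangle_{\ov\sigma}.
\end{equation}

Take $E=\BC$ and $R=\BC[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$. Let $\pi$ and $\wt\pi$ be the normalized inductions of the universal unramified character of the diagonal torus and of its inverse. They are free over $R$ and admissible. They are finitely generated because parabolic induction preserves finite generation \cite{Ber}. Let $\Sigma$ be the compact torus $|z_1|=|z_2|=|z_3|=1$. For $z\in\Sigma$, the fibre $\pi|_z$ is irreducible and tempered, and it has a $Y$-distinguished parameter. Let $w\in\pi\otimes_R\wt\pi$ be the product of the normalized $K$-fixed vectors. Its contraction vanishes nowhere.

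Put $t=q^{-1}$. For $\{i,j,k\}=\{1,2,3\}$, put
\[
s_i=(1-z_j/z_k)(1-z_k/z_j),\qquad d_i=(1-tz_j/z_k)(1-tz_k/z_j)=(1-t)^2+ts_i ,
\]
and let $D=s_1d_2d_3+s_2d_1d_3+s_3d_1d_2$.

\begin{thm}\label{counter}
For any system of forms satisfying \eqref{planch}, there is a constant $C>0$ such that
\begin{equation}\label{answer}
Q_{\pi|_z}(w/w)=C\Bigl(1-t(1+t+t^2)\frac{s_1s_2s_3}{D}\Bigr)
\end{equation}
for almost all $z\in\Sigma$. Every point of $\Sigma$ lies in the spectrum of $L^2(Y(F))$, but this rational function is not regular at $(1,1,1)$. Hence \cite[Conjecture 3.8]{CF} fails for $Y$.
\end{thm}

\subsection{The spectral measure}
For $f$ in the spherical Hecke algebra, let $\widehat f(z)$ be its eigenvalue on $(\pi|_z)^K$. Let $dz$ be the Haar probability measure on $\Sigma$. Write $\Sym$ for the average over the permutations of $z_1,z_2,z_3$.

\begin{lem}\label{density}
For every $f$ in the spherical Hecke algebra,
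\[
\int_{H(F)}f(h)\,dh=\frac{1-t^2}{6}\int_\Sigma\widehat f(z)\,\frac{s_1d_1+s_2d_2+s_3d_3}{d_1d_2d_3}\,dz .
\]
\end{lem}

\begin{proof}
Put $a=z_1/z_2$, $b=z_2/z_3$, $x=ab$ and $g_n=\mathrm{diag}(\varpi^n,\varpi^{-n},1)$. Macdonald's formulas for the spherical functions and the Plancherel measure \cite{Mac} give, for $n\ge0$,
\[
f(g_n)=q^{-2n}\int_\Sigma\widehat f(z)\,x^n\,\frac{(1-a)(1-b)(1-x)}{(1-ta)(1-tb)(1-tx)}\,dz .
\]
For $n\ge1$, the $\SL_2(\CO_F)$-double coset of $g_n$ in $H(F)$ has volume $(1+t)q^{2n}$. For $0<\epsilon<1$ we have
\[
1+(1+t)\sum_{n\ge1}(\epsilon x)^n=\frac{1+t\epsilon x}{1-\epsilon x}.
\]
Only finitely many $f(g_n)$ are non-zero, and $|1-x|\le2|1-\epsilon x|$ on $\Sigma$. Letting $\epsilon\to1$ gives
\[
\int_{H(F)}f(h)\,dh=\int_\Sigma\widehat f\cdot\Sym(\Psi)\,dz,\qquad\Psi=\frac{(1-a)(1-b)(1+tx)}{(1-ta)(1-tb)(1-tx)} .
\]

It remains to compute $\Sym(\Psi)$. We have
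\[
d_1d_2d_3\Psi=B\cdot\bigl(1-t^2+t(x-x^{-1})\bigr),\qquad B=(1+t-a-ta^{-1})(1+t-b-tb^{-1}).
\]
Put $m_k=\Sym(x^k)$. This is also the symmetrization of each of $a^{\pm k}$, $b^{\pm k}$ and $x^{-k}$. Put
\[
m'=\Sym(a/b+b/a)=\Sym(a^2b+ab^2)=\Sym(a^{-2}b^{-1}+a^{-1}b^{-2}).
\]
Expanding $B$ gives
\begin{align*}
\Sym(B)&=(1+t)^2-(1+4t+t^2)m_1+tm',\\
\Sym\bigl(B(x-x^{-1})\bigr)&=(1-t^2)(-1+2m_1+m_2-m').
\end{align*}
Hence
\[
d_1d_2d_3\Sym(\Psi)=(1-t^2)\bigl(1+t+t^2-(1+t)^2m_1+tm_2\bigr).
\]
On the other hand,
\[
s_2d_2=2(1+t+t^2)-(1+t)^2(x+x^{-1})+t(x^2+x^{-2}).
\]
Since $\sum_is_id_i=3\Sym(s_2d_2)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The inner product of $f\cdot\phi_0$ with $\phi_0$ is $\int_{H(F)}f$. So Lemma \ref{density} gives the spectral measure of $\phi_0$. Its density is positive almost everywhere, so its support is all of $\Sigma$.

Put $\Phi(z)=\langle\phi_0,\phi_0\rangle_{\pi|_z}$. This is a symmetric function of $z$. Apply \eqref{planch} to $f\cdot\phi_0$ and $\phi_0$. Only the unramified parameters contribute. By \cite{Mac}, on these $\mu_{G_Y}$ is the image of a positive multiple of $(s_3/d_3)\,dz$. Hence, for a constant $C_1>0$,
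\[
\int_{H(F)}f(h)\,dh=3C_1\int_\Sigma\widehat f\,\Phi\,\frac{s_3}{d_3}\,dz=C_1\int_\Sigma\widehat f\,\Phi\,\frac{D}{d_1d_2d_3}\,dz .
\]
The functions $\widehat f$ are dense in the symmetric continuous functions on $\Sigma$. Comparing with Lemma \ref{density}, we find that $\Phi$ is almost everywhere a fixed positive multiple of $D^{-1}\sum_is_id_i$.

Let $E_1,E_2,E_3$ be the elementary symmetric functions of $s_1,s_2,s_3$. A direct expansion gives $E_1^2=4E_2-E_3$. With $c=(1-t)^2$, it follows that
\[
D=c^2E_1+2ctE_2+3t^2E_3,\qquad c\sum_is_id_i=c^2E_1+ct(2E_2-E_3).
\]
So $c\sum_is_id_i=D-t(1+t+t^2)E_3$. The $s_i$ are unchanged by $z\mapsto\ov z$ on $\Sigma$, and \eqref{answer} now follows from \eqref{Qsph}.

Suppose that $s_1s_2s_3/D$ were regular at $(1,1,1)$. Write $z_j=\exp(\theta_j)$. The term of lowest degree of $D$ would then divide that of $s_1s_2s_3$. Up to non-zero constants, these terms are
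\[
\sum_{i<j}(\theta_i-\theta_j)^2\qquad\text{and}\qquad\prod_{i<j}(\theta_i-\theta_j)^2 .
\]
At $\theta=(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of unity, the first vanishes and the second does not. This is a contradiction.

Finally, two rational functions that agree almost everywhere on $\Sigma$ are equal. So no rational function regular at $(1,1,1)$ interpolates the values $Q_{\pi|_z}(w/w)$, however the forms are chosen on a set of measure zero.
\end{proof}

\begin{remark}\label{lifts}
On $\Sigma$ we have $s_i\ge0$ and $D\ge(1-t)^4(s_1+s_2+s_3)$. So the right side of \eqref{answer} extends continuously to all of $\Sigma$. The period thus has a natural value at $(1,1,1)$, although its polar divisor passes through that point.

The denominator $D$ comes from adding the Plancherel densities $s_i/d_i$ of the three parameters of $\pi|_z$. If the form is allowed to depend on the parameter, one can instead write
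\[
\frac{\sum_is_id_i}{d_1d_2d_3}=\sum_i\frac{s_i}{d_i}\cdot\frac{d_i^2}{d_1d_2d_3},
\]
and each factor $d_i^2/(d_1d_2d_3)$ is regular along $\Sigma$. This suggests that, beyond the strongly tempered case, meromorphy should be formulated for families of $Y$-distinguished parameters.
\end{remark}

\begin{thebibliography}{CPS}

\bibitem[Ber]{Ber} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020).

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008), 213--261.

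\bibitem[CF]{CF} L. Cai and Y. Fan, \emph{Families of canonical local periods on spherical varieties}, arXiv:2107.05921.

\bibitem[CF2]{CF2} L. Cai and Y. Fan, \emph{Spherical characters in families: the unitary Gan--Gross--Prasad case}, Forum Math. 38 (2026), 61--71.

\bibitem[Cas]{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[CM]{CM} F. Chen and N. Matringe, \emph{The algebraic theory of non-archimedean intertwining periods}, arXiv:2610.17783.

\bibitem[CPS]{CPS} J. Cogdell and I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $\GL_n$}, in: Representation theory, number theory, and invariant theory, Progr. Math. 323, Birkh\"auser, 2017.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, in: Invariant theory, Lecture Notes in Math. 996, Springer, 1983, 1--44.

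\bibitem[Dis]{Dis} D. Disegni, \emph{Local Langlands correspondence, local factors, and zeta integrals in analytic families}, J. London Math. Soc. 101 (2020).

\bibitem[Gir]{Gir} J. Girsch, \emph{The doubling method in algebraic families}, preprint, 2021.

\bibitem[GO]{GO} M. Gurevich and O. Offen, \emph{A criterion for integrability of matrix coefficients with respect to a symmetric space}, arXiv:1509.03041.

\bibitem[Hir]{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem[Igu]{Igu} J.-I. Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math. 14, 2000.

\bibitem[KS]{KS} F. Knop and B. Schalke, \emph{The dual group of a spherical variety}, Trans. Moscow Math. Soc. 78 (2017), 187--216.

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, arXiv:1309.3190.

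\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem[Mos]{Mos} G. Moss, \emph{Gamma factors of pairs and a local converse theorem in families}, Int. Math. Res. Not. (2016).

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\end{thebibliography}
\end{document}
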